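\documentclass[letterpaper,11pt]{article}

\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the local version of Reed's conjecture for quasi-line graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chudnovsky, King, Plumettaz and Seymour proved that every quasi-line graph satisfies $\chi\leq\max_v\lceil\frac12(d(v)+1+\omega(v))\rceil$, a local strengthening of Reed's conjecture. Their proof handles line graphs first and then applies the structure theorem for quasi-line graphs. We give a short proof from first principles, with no decomposition and no separate treatment of line graphs: two colour classes and an uncoloured vertex produce an odd hole, and we average $d+1+\omega$ around it. The proof also gives the superlocal bound of Edwards and King, and it lowers the time needed to find the colouring from $O(n^3m^2)$ to $O(n(n+m))$.
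\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. For a vertex $v$ we write $d(v)$ for its degree and $\omega(v)$ for the maximum size of a clique containing it. Reed \cite{reed} proposed that the chromatic number never exceeds the rounded average of its obvious upper and lower bounds.

\begin{conjecture}[Reed]\label{con:reed}
Every graph satisfies $\chi\leq\lceil\frac12(\Delta+1+\omega)\rceil$.
\end{conjecture}

This is known for line graphs \cite{krv}, for quasi-line graphs \cite{kr08} and for claw-free graphs \cite{king,kr15}. King asked for more, namely that the degree and the clique be measured at the same vertex. Put
$$f(v)=d(v)+1+\omega(v)\qquad\text{and}\qquad\gamma_l(G)=\max_{v\in V(G)}\left\lceil\tfrac12f(v)\right\rceil.$$

\begin{conjecture}[King \cite{king}]\label{con:local}
Every graph $G$ satisfies $\chi(G)\leq\gamma_l(G)$.
\end{conjecture}

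Our purpose is to give a simple proof of the following case.

\begin{theorem}[Chudnovsky, King, Plumettaz and Seymour \cite{ckps}]\label{thm:ql}
Every quasi-line graph $G$ satisfies $\chi(G)\leq\gamma_l(G)$.
\end{theorem}

The proof in \cite{ckps} settles line graphs by edge colouring, and then follows \cite{kr08} through the structure theorem of Chudnovsky and Seymour \cite{cs}. This second stage needs the fractional version of Conjecture \ref{con:local}, the round-up theorem for circular interval graphs \cite{nk}, a reduction for homogeneous pairs of cliques, and a six-case analysis of interval 2-joins. Edwards and King \cite{ek} obtained a stronger, \emph{superlocal} bound along the same route. Cranston and Rabern \cite{cr} gave another proof of both bounds for line graphs. We know of no earlier proof for quasi-line graphs that avoids the structure theorem.

Our proof uses none of these results. It establishes the following statement, from which both the local and the superlocal bound follow in a few lines.

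\begin{theorem}\label{thm:hole}
Let $v$ be a vertex of a quasi-line graph $G$, and suppose that $G-v$ is $k$-colourable but $G$ is not. Then either $f(v)\geq2k+2$, or $v$ lies on an odd hole over which the average of $f$ is at least $2k+1$.
\end{theorem}

The proof is constructive. It colours a quasi-line graph with $n$ vertices and $m$ edges in $O(n(n+m))$ time, against $O(n^3m^2)$ in \cite{ckps}, and it retains the $O(n^2)$ bound of that paper for edge colouring a multigraph with $n$ edges.

Several of the ideas have earlier sources. Lemma \ref{lem:start}, which finds the hole, is the claw-free case of an observation of Aravind, Karthick and Subramanian \cite{aks}. Our fans are a vertex analogue of Vizing's \cite{vizing}. Moving an uncoloured edge around a two-coloured odd cycle, and summing along the cycle, is part of the argument for line graphs in \cite{ckps} and is developed in \cite{cr}. Murff and Arsiwalla \cite{ma} recently used exchanges of an uncoloured vertex along cliques and odd cycles to prove a weaker local bound for all graphs. What we add is a count, made one colour at a time, that works directly in a quasi-line graph (Lemma \ref{lem:count}).

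A graph is \emph{quasi-line} if the neighbourhood of each vertex is the union of two cliques; line graphs of multigraphs are examples. A \emph{hole} is an induced cycle of length at least four. A \emph{claw at $x$} consists of $x$ and three pairwise nonadjacent neighbours of $x$. A vertex is \emph{complete} to a set if it is adjacent to every member, and $G|W$ is the subgraph induced on $W$. All colourings are proper. A \emph{$\delta$-vertex} or \emph{$\delta$-neighbour} is a vertex or neighbour of colour $\delta$.

\section{Proving the bound by averaging around a hole}\label{sec:proof}

Throughout this section $G$ is a quasi-line graph. It has no claw, so every vertex has at most two neighbours of each colour. Also, a clique contains at most two vertices of a hole, so
\begin{equation}\label{eq:five}
\text{no vertex has five neighbours on a hole.}
\end{equation}

\subsection{Finding the hole}

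A \emph{frame} is a set $W\subseteq V(G)$ together with a $(k-2)$-colouring of $G-W$, such that one component of $G|W$ is an odd hole and all other components are bipartite.

\begin{lemma}\label{lem:start}
Suppose $G-v$ is $k$-colourable. Then $G$ is $k$-colourable, or $f(v)\geq2k+2$, or there is a frame whose hole contains $v$.
\end{lemma}

\begin{proof}
Colour $G-v$. We may assume that $v$ has a neighbour of every colour. Let $U$ be the set of neighbours of $v$ whose colour occurs just once in $N(v)$; then $|U|=2k-d(v)$. If $U$ is a clique, then $\omega(v)\geq|U|+1$, and so $f(v)\geq2k+2$.

Otherwise choose two nonadjacent vertices of $U$, and let $W$ consist of $v$ and their two colour classes. The graph $G|W$ has no triangle and no claw, so its components are paths and cycles. If it is bipartite, then $G$ is $k$-colourable. If not, then since $G|W-v$ is bipartite, the component of $v$ is an odd hole and we have a frame.
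\end{proof}

Now fix a frame. Let its hole be $C=v_0v_1\cdots v_{j-1}$, where $j\geq5$ and indices are taken modulo $j$. Unless we say otherwise, a colour is one of the $k-2$ colours of the frame. Our plan is to show that each colour contributes at least $2j$ to $\sum_i f(v_i)$, through the degrees and the cliques combined.

\subsection{Fans}

Call a vertex a \emph{substitute} for $v_i$ if its neighbours in $W\setminus\{v_i\}$ are exactly $v_{i-1}$ and $v_{i+1}$. Thus $v_i$ is a substitute for itself, and its other substitutes lie outside $W$. The substitutes for $v_i$ form a clique, because two nonadjacent ones would make a claw at $v_{i+1}$ with $v_{i+2}$. Replacing $v_i$ by a substitute $u$ does not change $G|W$ up to isomorphism; we write $C_u$ for the resulting hole.

The \emph{fan} $F_i$ is built as follows. Start with $F_i=\{v_i\}$. Whenever a member of $F_i$ has exactly one neighbour of some colour, and that neighbour is a substitute for $v_i$, add it to $F_i$. Stop when nothing new can be added. Then $F_i$ is a clique, complete to $v_{i-1}$ and $v_{i+1}$. A colour is \emph{absent} from $F_i$ if no vertex of $F_i$ has it.

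\begin{lemma}\label{lem:shift}
For each $u\in F_i$ there is a frame on $(W\setminus\{v_i\})\cup\{u\}$, with hole $C_u$, in which the classes of all colours absent from $F_i$ are unchanged.
\end{lemma}

\begin{proof}
By construction there are distinct vertices $v_i=u_0,u_1,\ldots,u_t=u$ in $F_i$ such that, for $1\leq s\leq t$, the vertex $u_s$ is the only neighbour of $u_{s-1}$ in its colour class. Pass the colour of each $u_s$ to $u_{s-1}$, leaving $u$ uncoloured. These colours are distinct, so each class involved gains one vertex and loses the only neighbour of that vertex in the class.
\end{proof}

Next we describe how other vertices attach to a fan. Let $x\notin W\cup F_i$ have a neighbour $u\in F_i$. Since there is no claw at $u$, the vertex $x$ is adjacent to $v_{i-1}$ or $v_{i+1}$. With respect to $F_i$, we call $x$ \emph{left} if it is adjacent to $v_{i-1}$ but not $v_{i+1}$, \emph{right} if it is adjacent to $v_{i+1}$ but not $v_{i-1}$, and \emph{central} if it is adjacent to both.

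\begin{lemma}\label{lem:sides}
Every central vertex is complete to $F_i$. The left vertices form a clique, and so do the right vertices.
\end{lemma}

\begin{proof}
Suppose a central vertex $x$ is adjacent to $u\in F_i$ but not to $u'\in F_i$. Then $x$ is adjacent to $v_{i+2}$, or else $x,u',v_{i+2}$ make a claw at $v_{i+1}$. Likewise $x$ is adjacent to $v_{i-2}$. So $x$ has five neighbours on $C_u$, contrary to (\ref{eq:five}).

Suppose $p$ and $p'$ are nonadjacent left vertices, with respective neighbours $u$ and $u'$ in $F_i$. A common neighbour of $p$ and $p'$ in $F_i$ would be the centre of a claw with $v_{i+1}$, so $pu'$ and $p'u$ are non-edges. Then $p,p',u,v_{i-2},u'$ is a 5-cycle of non-edges inside $N(v_{i-1})$, which is impossible in a union of two cliques. The argument for right vertices is symmetric.
\end{proof}

\subsection{Recolouring}

We say that the frame is \emph{stuck} if the following conditions hold for both orientations of $C$, every $i$, every $u\in F_i$, and every colour $\delta$ absent from $F_i$.
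\begin{itemize}
\item[(a)] The vertex $u$ has a $\delta$-neighbour.
\item[(b)] If $x$ is the only $\delta$-neighbour of $u$, and $x$ is adjacent to both $v_{i+1}$ and $v_{i+2}$, then $v_{i+2}$ has two $\delta$-neighbours.
\item[(c)] If $x$ is the only $\delta$-neighbour of $u$, and $x$ is adjacent to neither $v_{i-1}$ nor $v_{i+2}$, then $x$ has a neighbour in $W\setminus\{v_i,v_{i+1}\}$, and $v_{i+1}$ has two $\delta$-neighbours.
\end{itemize}

\begin{lemma}\label{lem:recolour}
If the frame is not stuck, then $G$ is $k$-colourable.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:shift} and symmetry, we may assume that a condition fails with $i=0$ and $u=v_0$. We have two colours in reserve, so it suffices to make the uncoloured set bipartite. If (a) fails, we do this by giving $v_0$ colour $\delta$.

If (b) fails, uncolour $x$ and give both $v_0$ and $v_2$ colour $\delta$. The vertex $x$ has no neighbour in $W\setminus V(C)$, as this would make a claw with $v_0$ and $v_2$. By (\ref{eq:five}) it has at most one neighbour on the path $v_3\cdots v_{j-1}$. So $x$ has at most one neighbour in each component of the bipartite graph $G|W-\{v_0,v_2\}$, and the uncoloured set is bipartite.

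Suppose (c) fails, and note that $x$ is right and hence adjacent to $v_1$. If $x$ has no neighbour in $W\setminus\{v_0,v_1\}$, then passing its colour to $v_0$ leaves a bipartite uncoloured set. So we may assume that $x$ is the only $\delta$-neighbour of both $v_0$ and $v_1$. Colour $W\setminus\{v_0,v_1\}$ with the reserve colours $\alpha$ and $\beta$. As $j$ is odd, $v_2$ and $v_{-1}$ get the same colour, say $\alpha$.

The subgraph induced by the colours $\alpha$ and $\delta$ has maximum degree at most two. In it, the neighbours of $x$ and of $v_{-1}$ are not adjacent to $v_0$, and the neighbours of $v_2$ are not adjacent to $v_1$. Since $G$ has no claw, each of $x$, $v_{-1}$, $v_2$ has degree at most one in this subgraph. Hence the component of $x$ misses $v_{-1}$ or $v_2$. Exchange $\alpha$ and $\delta$ on this component. Now one of $v_0,v_1$ has no $\delta$-neighbour; give it colour $\delta$, and give the other colour $\beta$.
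\end{proof}

\subsection{Counting one colour}

For a colour $\delta$, let $n_i(\delta)$ be the number of $\delta$-neighbours of $v_i$. If $\delta$ is absent from $F_i$, let $y_i(\delta)$ be the number of $\delta$-vertices complete to $F_i$; otherwise let $y_i(\delta)=2$.

Let $Y_i$ be the set of vertices outside $F_i$ that are complete to $F_i$. It lies in $N(v_i)$, so it is a union of two cliques, and therefore $\omega(v_i)\geq|F_i|+\frac12|Y_i|$. To the right-hand side, $v_i$ contributes $1$, each of $v_{i-1}$ and $v_{i+1}$ contributes $\frac12$, and each colour $\delta$ contributes at least $\frac12y_i(\delta)$. Since $d(v_i)=2+\sum_\delta n_i(\delta)$, we obtain
\begin{equation}\label{eq:f}
f(v_i)\ \geq\ 5+\sum_\delta\left(n_i(\delta)+\tfrac12y_i(\delta)\right).
\end{equation}

We come to the main lemma. Its proof charges any shortfall of $y_i(\delta)$ below $2$ to vertices of $C$, at most two steps from $v_i$, that see $\delta$ twice.

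\begin{lemma}\label{lem:count}
If the frame is stuck, then $\sum_i\left(n_i(\delta)+\frac12y_i(\delta)\right)\geq2j$ for every colour $\delta$.
\end{lemma}

\begin{proof}
Fix $\delta$ and drop it from the notation. We have $n_i\in\{1,2\}$, by (a) if $\delta$ is absent from $F_i$, and because $F_i$ is a clique if it is not. So $\sum_in_i=j+|D|$, where $D=\{i:n_i=2\}$.

Let $S$ be the set of indices $i$ such that $\delta$ is absent from $F_i$ and some member of $F_i$ has exactly one $\delta$-neighbour, this neighbour being adjacent to both $v_{i+1}$ and $v_{i+2}$. Let
$$P=S\cup\{i: i+1\in D\text{ and }i-1\notin S\}.$$
By (b), sending $i\in S$ to $i+2$ and $i\in P\setminus S$ to $i+1$ maps $P$ into $D$. This map is injective, so $|P|\leq|D|$. Define $S'$ and $P'$ in the same way with $C$ reversed. It is enough to prove that for each $i$,
\begin{equation}\label{eq:charge}
y_i+\mathbf 1_P(i)+\mathbf 1_{P'}(i)\ \geq\ 2,
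\end{equation}
since summing then gives $\sum_iy_i\geq2j-2|D|$.

We may assume that $\delta$ is absent from $F_i$. Consider the $\delta$-vertices that have a neighbour in $F_i$. By Lemma \ref{lem:sides}, at most one of them is left, at most one is right, and the central ones are complete to $F_i$.

\medskip
\noindent\emph{Claim. If some $u\in F_i$ has only one $\delta$-neighbour $x$, and $x$ is right, then $i\in P$.}
\medskip

If $x$ is adjacent to $v_{i+2}$, then $i\in S$. Otherwise (c) shows that $i+1\in D$ and that $x$ has a neighbour $z\in W\setminus\{v_i,v_{i+1}\}$. It remains to rule out $i-1\in S$. If $i-1\in S$, then some $u'\in F_{i-1}$ has a $\delta$-neighbour $x'$ adjacent to $v_i$ and $v_{i+1}$. Now $x'$ is not left, and it is not central, since it would then be a second $\delta$-neighbour of $u$. So it is right, and $x'=x$. As $z\notin\{v_{i-1},v_{i+2}\}$, the neighbours $u',v_{i+1},z$ of $x$ make a claw unless $z$ is adjacent to $u'$, that is, unless $z=v_{i-2}$. So $x$ is adjacent to $v_{i-2}$ but not to $v_{i-1}$, and hence is adjacent to $v_{i-3}$. This gives $x$ the five neighbours $v_{i-3},v_{i-2},u',v_i,v_{i+1}$ on $C_{u'}$, contrary to (\ref{eq:five}). The claim follows.

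\begin{itemize}
\item[Case 1.] No $\delta$-vertex is central.

Either there is a left $\delta$-vertex complete to $F_i$, or some $u\in F_i$ has no left $\delta$-neighbour. In the latter event $i\in P$, by (a) and the claim. Symmetrically, either there is a right $\delta$-vertex complete to $F_i$, or $i\in P'$. Together these give (\ref{eq:charge}).

\item[Case 2.] Some $\delta$-vertex $x$ is central.

We may assume that $y_i=1$, so $x$ is the only $\delta$-vertex complete to $F_i$. We must show that $i\in P\cup P'$.

Suppose first that $x$ is the only $\delta$-neighbour of some member of $F_i$. Since $x$ was not added to the fan, it is not a substitute for $v_i$, so it has a neighbour in $W\setminus\{v_{i-1},v_i,v_{i+1}\}$. This neighbour is $v_{i+2}$ or $v_{i-2}$, as there is no claw at $x$. Thus $i\in S\cup S'$.

Otherwise every member of $F_i$ has a left or a right $\delta$-neighbour. No such neighbour is complete to $F_i$, so there must be both a left $\delta$-vertex $p$ and a right $\delta$-vertex $q$. By symmetry, assume that $v_i$ is adjacent to $p$. Both $x$ and $q$ are adjacent to $v_{i+1}$, so $i+1\in D$. Next, $p$ has a non-neighbour in $F_i$, so $p$ is adjacent to $v_{i-2}$, as there is no claw at $v_{i-1}$. Suppose $i-1\in S$. Then $p\notin F_{i-1}$, so $p$ is central with respect to $F_{i-1}$, and hence complete to it. By the definition of $S$, this forces $p$ to be adjacent to $v_{i+1}$, which it is not. So $i-1\notin S$, and $i\in P$.\qedhere
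\end{itemize}
\end{proof}

\subsection{Completing the proof}

Summing (\ref{eq:f}) around $C$, and applying Lemma \ref{lem:count} to each of the $k-2$ colours, we find that every stuck frame satisfies
\begin{equation}\label{eq:sum}
\sum_{i}f(v_i)\ \geq\ 5j+2j(k-2)\ =\ (2k+1)j.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:hole}]
If $f(v)<2k+2$, then Lemma \ref{lem:start} provides a frame whose hole contains $v$. The frame is stuck by Lemma \ref{lem:recolour}, so (\ref{eq:sum}) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ql}]
Let $\chi(G)=k+1$. Deleting vertices keeps $G$ quasi-line and does not increase $f$, so we may assume that $G-v$ is $k$-colourable for every $v$. By Theorem \ref{thm:hole}, some vertex has $f\geq2k+1$. Hence $\gamma_l(G)\geq k+1$.
\end{proof}

The superlocal bound needs only one more observation.

\begin{theorem}[Edwards and King \cite{ek}]
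Every quasi-line graph $G$ with at least one edge satisfies
$$\chi(G)\leq\max_{uv\in E(G)}\left\lceil\tfrac14(f(u)+f(v))\right\rceil.$$
\end{theorem}

\begin{proof}
Reduce as in the previous proof; the graph still has an edge. We need an edge $uv$ with $f(u)+f(v)\geq4k+2$. If every vertex has $f\geq2k+2$, any edge will do. Otherwise Theorem \ref{thm:hole} gives a hole on which $f$ averages at least $2k+1$, and some edge of this hole will do.
\end{proof}

\section{Turning the proof into an algorithm}

The proof above never requires us to know $\gamma_l(G)$. We can simply open a new colour whenever the recolouring steps fail.

\begin{theorem}
A quasi-line graph $G$ with $n$ vertices and $m$ edges can be coloured with at most $\gamma_l(G)$ colours in $O(n(n+m))$ time. If $G$ is presented as the line graph of a multigraph, then $O(n^2)$ time suffices.
\end{theorem}

\begin{proof}
Insert the vertices one at a time, maintaining a $k$-colouring with $k\leq\gamma_l(G)$. To insert $v$, follow the proofs of Lemmas \ref{lem:start} and \ref{lem:recolour} in the current induced subgraph. Either they produce a $k$-colouring, or $f(v)\geq2k+2$, or they produce a stuck frame. In the last two cases $k<\gamma_l(G)$, by (\ref{eq:sum}) in the case of a stuck frame, and we give $v$ a new colour.

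We now bound the time for one insertion. Every vertex has at most two neighbours in a colour class and at most five in $W$. So scanning the adjacency lists of a colour class, or of $W$, takes $O(n)$ time. In $O(n)$ time we can therefore find $W$ and $C$, list the neighbours in $W$ of every vertex, identify the substitutes, and carry out any one recolouring from Lemma \ref{lem:recolour}. We can also tabulate the numbers $n_i(\delta)$ in this time, because $k\leq d(v_i)$ unless (a) fails at $v_i$, and we stop at the first failure. Two tasks remain.

The first is to look for two nonadjacent vertices in $U$, which takes $O(n+m)$ time. The second is to build the fans and test (a)--(c). This takes $O(d(u)+k)$ time for each fan vertex $u$, and again $k\leq d(u)$ unless (a) fails at $u$. The fans are disjoint, so the total is $O(n+m)$. This proves the first statement.

Now let $G$ be the line graph of a given multigraph, and build its adjacency lists in $O(n^2)$ time. Both tasks then take $O(n)$ time. For the first, let $v$ be an edge with ends $a$ and $b$. Two members of $U$ are nonadjacent exactly when one contains $a$ but not $b$, the other contains $b$ but not $a$, and their other ends differ; such a pair can be sought in linear time. For the second, $C$ is the edge set of a cycle, and the substitutes for $v_i$ are $v_i$ and the edges parallel to it. These have the same closed neighbourhood, so they all belong to $F_i$, and (a)--(c) need only be tested for $u=v_i$.
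\end{proof}

\noindent{\bf Remark: }Section \ref{sec:proof} needs more than the absence of claws in only three places: (\ref{eq:five}), the 5-cycle in Lemma \ref{lem:sides}, and the bound $\omega(v_i)\geq|F_i|+\frac12|Y_i|$. We do not know whether these steps can be replaced so as to prove Conjecture \ref{con:local} for all claw-free graphs.

\end{document}
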